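\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{url}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
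\newcommand{\one}{\mathbf{1}}
\newcommand{\Ass}{A_{\mathrm{ss}}}

\title[Newton slopes and orbits of zero-cycles]{Newton slopes and orbits of
zero-cycles on abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voisin proved that a family of rationally equivalent effective zero-cycles of
degree $n$ on a complex abelian variety has dimension at most $n-1$. We prove
this bound in every characteristic $p$ under a condition on the Newton polygon.
For ordinary and almost ordinary abelian varieties the condition holds for all
$n$. We also show that the bound can fail by an arbitrarily large amount, even
in the absence of supersingular factors.

As applications, we show that hyperelliptic curves on an abelian variety are
rigid if and only if it contains no supersingular abelian surface, and we bound
the separable degree of a rational map to projective space in terms of slopes.
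\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Varieties are integral and Chow groups have rational coefficients. Let $A$ be
an abelian variety over $k$ of dimension $g\geq 1$, and let
$\lambda_1\leq\dots\leq\lambda_{2g}$ be the slopes of its Newton polygon. Thus
$\lambda_1,\dots,\lambda_g$ lie in $[0,\frac12]$, and the $p$-rank of $A$ is the
number of slopes equal to $0$. We put $\lambda_i=0$ for $i\leq 0$.

Let $Z\subset A^n$ be a closed subvariety and let $(z_1,\dots,z_n)\in A(K)^n$ be
a geometric point over its generic point. We call $Z$ \emph{orbital} if
\[
 [z_1]+\dots+[z_n]\in \CH_0(A_K)
\]
lies in the image of $\CH_0(A)$. Extension of the base field is injective on
Chow groups, so the choice of $K$ does not matter. If $k$ is uncountable, the
condition says that all $k$-points of $Z$ define the same class in $\CH_0(A)$.
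In other words, $Z$ maps into a single orbit for rational equivalence in the
$n$-th symmetric power of $A$. We write $\delta_n(A)$ for the largest dimension
of an orbital subvariety of $A^n$. Linear systems on elliptic curves show that
$\delta_n(A)\geq n-1$ whenever $A$ contains such a curve.

Over the complex numbers one always has $\delta_n(A)\leq n-1$. This is due to
Pirola \cite{Pir89} for $n=2$, to Alzati and Pirola \cite{AP93} for $n=3$, and
to Voisin \cite[Thm.~0.4(i)]{Voi18} in general. Bounds on orbits underlie the
lower bounds for the gonality and the degree of irrationality of abelian
varieties in \cite{Voi18}, \cite{Mar20} and \cite{CMNP}. They rest on Mumford's
theorem \cite{Mum68} that $\sum_j\pr_j^*\omega$ vanishes on $Z$ for every
holomorphic form $\omega$ of positive degree. In characteristic $p$ these
differential relations do not bound the dimension: the diagonal of $A^p$
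satisfies all of them. The bound itself is false for supersingular surfaces
(\cite{Shi77}, \cite{Fak02}). The problem treated here is to find out for which
abelian varieties it survives.

\subsection{Results on orbits}

\begin{theorem}\label{thm main}
Let $Z\subset A^n$ be an orbital subvariety.
\begin{enumerate}[(1)]
\item If $\lambda_{g-n+1}+\dots+\lambda_g<1$, then $\dim Z\leq n-1$. In
particular, if the $p$-rank of $A$ is at least $g-1$, then
$\delta_n(A)\leq n-1$ for every $n$.
\item If $n\leq g$ and $\lambda_1+\dots+\lambda_n<1$, then none of the
projections $Z\to A$ is surjective.
\end{enumerate}
\end{theorem}

There is no restriction on $p$, and no separability or liftability is assumed.
Cohomological substitutes for Mumford's theorem in characteristic $p$ go back to
Bloch \cite{Blo80} and Bloch--Srinivas \cite{BS83}, and Esnault \cite{Esn03}
combined them with slopes. They provide relations between cohomology classes,
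whereas Voisin's proof needs relations on a tangent space. To our knowledge the
bound $n-1$ was not known in characteristic $p$ even for ordinary abelian
varieties.

Supersingularity is not the only obstruction, and the number $1$ in the two
inequalities cannot be increased.

\begin{theorem}\label{thm examples}
Let $n\geq 2$ be prime to $p$. There is an abelian variety $B_n\neq 0$ over
$\Fbar$ with the following properties.
\begin{enumerate}[(1)]
\item For every $m\geq 1$ and $A=(B_n^m)_k$, there is an orbital subvariety of
$A^n$ which projects isomorphically onto each factor.
\item If $n$ divides $p-1$, the slopes of $B_n$ are the fractions $a/n$ with
$0<a<n$ and $\gcd(a,n)=1$, each with multiplicity $p-1$. Every simple factor of
$B_n$ then has smallest slope $1/n$.
\end{enumerate}
\end{theorem}

For $n\mid p-1$ and large $m$ these examples have
$\lambda_1+\dots+\lambda_n=1$, so Theorem~\ref{thm main}(2) is sharp in every
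degree $n\geq2$. If moreover $n\in\{2,3,4,6\}$, they have
$\lambda_{g-n+1}+\dots+\lambda_g=1$, so Theorem~\ref{thm main}(1) is sharp in
these degrees. We do not determine $\delta_n(A)$ for every $A$ outside the range
of Theorem~\ref{thm main}(1). For the powers of a fixed abelian variety over
$\Fbar$ we have the following result.

\begin{theorem}\label{thm powers}
Let $B\neq0$ be an abelian variety over $\Fbar$.
\begin{enumerate}[(1)]
\item If every simple factor of $B$ has a slope less than $1/n$, then
$\delta_n(B_k^m)\leq (n-1)\dim B$ for all $m$. This applies to every $n$ if $B$
has no simple factor of $p$-rank zero.
\item Assume the Tate conjecture for abelian varieties over finite fields. If
$B$ has a simple factor of $p$-rank zero, then there is an $n$ such that
$\delta_n(B_k^m)\geq m$ for all $m$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm examples}, the threshold $1/n$ in (1) is optimal for every
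$n\geq 2$. Part (2) is the only conditional result of this article. Its
hypothesis follows from the Hodge conjecture for CM abelian varieties
\cite{Mil99}, of which a proof is announced in the preprint \cite{OAI26}.

\subsection{Application to hyperelliptic curves and rational maps}

By a \emph{hyperelliptic curve on $A$} we mean the following data: an
algebraically closed field $K\supset k$, a smooth projective curve $C$ over $K$
with an involution $\iota\neq\id$ such that $C/\iota\cong\PP^1_K$, and a
non-constant morphism $\varphi\colon C\to A_K$ with $\varphi\iota=-\varphi$. The
last condition can always be achieved by a translation. We call the curve
\emph{rigid} if $\varphi(C)\subset A_K$ is defined over $k$. Thus a non-rigid
curve is the generic member of a family whose image in $A$ has dimension at
least two. Let $\Ass$ be the largest supersingular abelian subvariety of $A$.

\begin{theorem}\label{thm rigidity}
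Every orbital subvariety of $A^2$ of dimension at least two lies in a translate
of $\Ass^2$, and every non-rigid hyperelliptic curve on $A$ lies in a translate
of $\Ass$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\dim\Ass\leq 1$.
\item $\delta_2(A)\leq 1$.
\item All hyperelliptic curves on $A$ are rigid.
\end{enumerate}
\end{theorem}

In characteristic zero, (c) always holds by \cite{Pir89}. For abelian surfaces
and $p>2$ the theorem is closely related to Shioda's result that a Kummer surface
is unirational exactly when the abelian surface is supersingular \cite{Shi77}.
The non-rigid curves on supersingular surfaces are those of Moret-Bailly
\cite{MB81}. Hyperelliptic curves on generic abelian varieties in characteristic
$p$ were studied by Oort and de Jong \cite{OdJ96}.

\begin{corollary}\label{cor irrationality}
Let $A\dashrightarrow\PP^g$ be a dominant rational map of separable degree $n$.
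Then $n\geq g+1$ or $\lambda_1+\dots+\lambda_n\geq 1$. In particular
$n\geq g+1$ if the $p$-rank of $A$ is at least $g-1$.
\end{corollary}

Over $\CC$ the inequality $n\geq g+1$ is a theorem of Alzati and Pirola
\cite{AP92}.

\subsection{Overview}

Section~\ref{sect preliminaries} reduces the upper bounds to statements on
Frobenius eigenvectors over a finite field. There $A$ has complex multiplication,
and an ample class on $A^n$ splits into $g$ nef real classes. The main new step
is in section~\ref{sect product}: in an extremal multidegree, the class of a
subvariety of $A^n$ is a tensor product with respect to this splitting, although
$A$ may be simple. The factors of this product take the place of the tangent
space in Voisin's argument. They are defined over $\CC$, so her linear algebra
applies for all $p$. We deduce the upper bounds and the applications in
section~\ref{sect bounds}, and construct large orbits in
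section~\ref{sect large}.

\section{Preliminaries}\label{sect preliminaries}

Fix a prime $\ell\neq p$, an embedding $\QQ_\ell\subset\CC$ and an isomorphism
$\QQ_\ell(1)\cong\QQ_\ell$ over $\Fbar$. For a smooth projective variety $X$ we
write $H^s(X)=H^s_{\text{\'et}}(X,\QQ_\ell)\otimes_{\QQ_\ell}\CC$, and we denote
the trace map by $\int_X$. We regard $\NS(X)_\RR$ as a real subspace of
$H^2(X)$. The components of a morphism $f\colon Y\to A^n$ are denoted by
$f_1,\dots,f_n$.

\subsection{Nef classes}

Let $Y$ be a smooth projective variety of dimension $d$. For real divisor
classes we write $a\leq b$ if $b-a$ is nef. A product of $d$ nef classes is
non-negative. Hence it does not decrease when a factor is replaced by a larger
one. We use the Hodge index theorem in the following form.

\begin{lemma}\label{lem index}
Let $d\geq 2$ and let $M$ be a product of $d-2$ nef real classes. Then the form
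$(a,b)\mapsto\int_Y abM$ on $\NS(Y)_\RR$ has at most one positive eigenvalue. In
particular, a totally isotropic subspace has dimension at most one modulo the
radical.
\end{lemma}

\begin{proof}
If the factors of $M$ are very ample, the form is the pullback of the
intersection form of a smooth connected complete intersection surface. The Hodge
index theorem gives the claim in this case. Having at most one positive
eigenvalue is a closed condition, so the general case follows by scaling and
passing to the limit.
\end{proof}

\subsection{Orbits and coniveau}

The next lemma is the argument of Bloch and Srinivas \cite{BS83}.

\begin{lemma}\label{lem coniveau}
Let $Z\subset A^n$ be orbital of dimension $d\geq1$. There are a smooth
projective variety $Y$ of dimension $d$, a morphism $f\colon Y\to A^n$ with image
$Z$, and finitely many morphisms $\gamma_a\colon D_a\to Y$ from smooth projective
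varieties of dimension $d-1$, such that
\begin{equation}\label{eq coniveau}
 \sum_{j=1}^n f_j^*\xi\ \in\ \sum_a\gamma_{a*}H^{s-2}(D_a)
 \qquad\text{for all } s>0 \text{ and } \xi\in H^s(A).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\to Z$ be a smooth projective alteration \cite{dJ96}. Let
$\Gamma_j\subset Y\times A$ be the graph of $f_j$. By assumption there is a
$\zeta\in\CH_0(A)$ such that $\Gamma=\sum_j\Gamma_j-Y\times\zeta$ vanishes on
the generic fibre of $Y\times A\to Y$. By the localisation sequence, $\Gamma$ is
rationally equivalent to a cycle supported on $D\times A$ for some divisor
$D\subset Y$. Let the $D_a$ be smooth projective alterations of the components
of $D$. Push-forward along a proper surjection is surjective on rational Chow
groups, so
\[
 \Gamma=\sum_a(\gamma_a\times\id)_*\Xi_a
 \qquad\text{with } \Xi_a\in\CH_d(D_a\times A).
\]
Let both sides act on $\xi$ as correspondences from $A$ to $Y$. The cycle
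$Y\times\zeta$ kills classes of positive degree. Hence
$\sum_jf_j^*\xi=\sum_a\gamma_{a*}\Xi_a^*\xi$.
\end{proof}

\subsection{Passage to finite fields}

\begin{lemma}\label{lem specialisation}
Consider a finite collection of smooth projective varieties over $k$, morphisms
between them and line bundles on them, where one of the varieties is the abelian
variety $A$. It has a specialisation to $\Fbar$ with the following properties.
\begin{enumerate}[(1)]
\item The cohomology rings are unchanged, compatibly with pullbacks,
push-forwards and the classes of the line bundles.
\item The dimensions of the images of the morphisms are unchanged.
\item The slopes of $A$ are unchanged. If $A=B_k$ for an abelian variety $B$
over $\Fbar$, the specialisation of $A$ is $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add an ample line bundle on each variety to the collection. Spread everything
out over a finitely generated $\Fbar$-subalgebra $R\subset k$, using the constant
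family if $A=B_k$. After localising $R$, all families are smooth and projective
with geometrically connected fibres, the ample bundles are relatively ample, and
the Newton polygon is constant \cite[Thm.~2.3.1]{Kat79}. Take the fibre at any
closed point. Then (3) holds, and (1) follows from smooth and proper base change.
Finally, let $f\colon Y\to X$ be a morphism and let $H$ and $L$ be ample on $Y$
and $X$. Then $\dim f(Y)$ is the largest $e$ with
$\int_Y(f^*L)^eH^{\dim Y-e}\neq0$. Thus (1) implies (2).
\end{proof}

Finitely many objects over $\Fbar$ are defined over some finite field $\FF_q$.
We always take $q$ so large that this holds for all objects in use. We denote the
$q$-Frobenius endomorphism by $\pi$. Its eigenvalues on the cohomology of a
smooth projective variety are algebraic integers \cite{Del74}. For every
$p$-adic valuation $v$ on $\overline\QQ\subset\CC$ with $v(q)=1$, the slopes of an
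abelian variety are the valuations of the eigenvalues on $H^1$.

\begin{lemma}\label{lem vanishing}
Let $k=\Fbar$ and suppose that $f\colon Y\to A^n$ satisfies
\eqref{eq coniveau}. Let $s>0$ and let $\xi\in H^s(A)$ satisfy
$\pi^*\xi=\beta\xi$. If $\beta/q$ is not an algebraic integer, then
$\sum_jf_j^*\xi=0$.
\end{lemma}

\begin{proof}
We have $\pi^*\gamma_{a*}=q\gamma_{a*}\pi^*$. So the right hand side of
\eqref{eq coniveau} is stable under $\pi^*$, and every eigenvalue on it is $q$
times an algebraic integer. But $\pi^*$ multiplies $\sum_jf_j^*\xi$ by $\beta$.
\end{proof}

\section{The product structure of intersection numbers}\label{sect product}

In this section $k=\Fbar$.

\subsection{Explicit nef classes}

By Tate's theorem (\cite{Tat71}, Thm.~1 and Lemme~2), $\End(A)\otimes\QQ$
contains a product $E$ of CM fields with $[E:\QQ]=2g$. The algebra $E\otimes\CC$
acts faithfully on $H^1(A)$. Hence $H^1(A)$ is the direct sum of $2g$ eigenlines,
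one for each homomorphism $E\to\CC$. It follows that $E$ is its own commutant in
$\End(A)\otimes\QQ$, so $\pi\in E$.

\begin{notation}\label{not basis}
Fix a valuation $v$ as above. We enumerate the homomorphisms $E\to\CC$ as
$\tau_1,\bar\tau_1,\dots,\tau_g,\bar\tau_g$ and put $\alpha_i=\tau_i(\pi)$. As
$\alpha_i\bar\alpha_i=q$, we can and do arrange that $v(\alpha_i)=\lambda_i$ for
$1\leq i\leq g$. Let $x_i,y_i\in H^1(A)$ be eigenvectors for $\tau_i$ and
$\bar\tau_i$. For $J\subset\{1,\dots,g\}$ we put $x_J=\prod_{i\in J}x_i$, with
the factors in increasing order. The $\tau_i$ identify $E_\RR=E\otimes\RR$ with
$\CC^g$.
\end{notation}

The pullback of a divisor class is a quadratic function of a homomorphism of
abelian varieties. So $u^*\colon\NS(A)_\RR\to\NS(A^n)_\RR$ is defined, by
continuity, for every $u\in E_\RR^n\subset\Hom(A^n,A)\otimes\RR$. Since $E$ is
dense in $E_\RR$, this map preserves nef classes.

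\begin{lemma}\label{lem theta}
After rescaling the $y_i$, the class $\theta=\sum_i x_iy_i$ is an ample element
of $\NS(A)_\RR$.
\end{lemma}

\begin{proof}
The compact torus $(S^1)^g\subset E_\RR^\times$ acts on $\NS(A)_\RR$. It
preserves the nef cone, and hence its interior, the ample cone. Averaging an
ample class gives an invariant ample class $\theta$. The invariants in
$H^2(A)=\bigwedge^2H^1(A)$ are spanned by the $x_iy_i$. Each of them occurs in
$\theta$, because $\theta^g\neq0$.
\end{proof}

We keep this normalisation and put $\theta_i=x_iy_i$. For a complex $n\times n$
matrix $P$ we define
\[
 h_i(P)=\sum_{a,b}P_{ab}\,\pr_a^*x_i\cdot\pr_b^*y_i\ \in H^2(A^n).
\]
Let $h_i=\sum_a\pr_a^*\theta_i$ be the value at the identity matrix, and put
$h_I=\sum_{i\in I}h_i$ for $I\subset\{1,\dots,g\}$. The class
$h=h_1+\dots+h_g=\sum_a\pr_a^*\theta$ is ample.

\begin{lemma}\label{lem nef}
If $P$ is Hermitian, then $h_i(P)\in\NS(A^n)_\RR$. If $P$ is positive
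semidefinite, then $h_i(P)$ is nef. In particular $\theta_i$ is nef.
\end{lemma}

\begin{proof}
For $u=(u_1,\dots,u_n)\in E^n$, and hence for $u\in E_\RR^n$, we have
\[
 u^*\theta=\sum_i\Big(\sum_a\tau_i(u_a)\pr_a^*x_i\Big)
 \Big(\sum_b\overline{\tau_i(u_b)}\pr_b^*y_i\Big).
\]
Given $w\in\CC^n$, choose $u$ with $\tau_i(u_a)=w_a$ and $\tau_{i'}(u_a)=0$ for
$i'\neq i$. Then $h_i(w\bar w^t)=u^*\theta$ is nef. A positive semidefinite
matrix is a sum of matrices $w\bar w^t$, and a Hermitian matrix is a difference
of two such sums.
\end{proof}

\subsection{Factorisation in an extremal multidegree}

The proof of the next proposition uses that nef classes with vanishing product
are proportional. This consequence of the Hodge index theorem is familiar from
complex dynamics, see \cite{DS04}.

\begin{proposition}\label{prop product}
Let $Y$ be a smooth projective variety of dimension $e\geq 1$, let
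$f\colon Y\to A^n$ be a morphism and assume that $\int_Yf^*h_I^e>0$. Then there
are a subset $I'\subset I$, positive integers $(d_i)_{i\in I'}$ with sum $e$, and
non-zero multilinear forms $\Phi_i\colon M_n(\CC)^{d_i}\to\CC$ such that
\begin{equation}\label{eq product}
 \int_Yf^*\prod_{i\in I'}\prod_{a=1}^{d_i}h_i(P_{i,a})
 =\prod_{i\in I'}\Phi_i(P_{i,1},\dots,P_{i,d_i})
\end{equation}
for all matrices $P_{i,a}\in M_n(\CC)$.
\end{proposition}

\begin{proof}
Call a tuple $(d_i)_{i\in I}$ of non-negative integers with sum $e$
\emph{positive} if $\int_Yf^*\prod_ih_i^{d_i}>0$. Positive tuples exist by
assumption. If $P$ is positive definite, then by Lemma~\ref{lem nef} there are
$c,c'>0$ with $ch_i\leq h_i(P)\leq c'h_i$. Consider a product of $e$ classes,
$d_i$ of which are of the form $f^*h_i(P)$ with positive definite matrices $P$. By
monotonicity, it is positive if the tuple is positive, and zero otherwise.
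Positive definite matrices span $M_n(\CC)$. So if the tuple is not positive, the
product vanishes for arbitrary matrices.

Let $(d_i)$ be the lexicographically largest positive tuple, and let $I'$ be the
set of $i$ with $d_i>0$. Denote the left hand side of \eqref{eq product} by
$\Phi$. We call the variables $P_{i,1},\dots,P_{i,d_i}$ the $i$-th block. For the
moment all variables are positive definite, so that $\Phi>0$.

Let $i<i'$ be in $I'$. Choose one variable from each of these two blocks and fix
the remaining $e-2$ variables. These define a product $M$ of nef classes on $Y$.
The tuple obtained by raising $d_i$ and lowering $d_{i'}$ by one is
lexicographically larger, so it is not positive. Hence the space of classes
$f^*h_i(P)$ with $P$ Hermitian is totally isotropic for the form $\int_YabM$. By
Lemma~\ref{lem index} it has dimension at most one modulo the radical. As a
bilinear form in the two chosen variables, $\Phi$ therefore has rank one:
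\[
 \frac{\Phi(P,Q)}{\Phi(P',Q)}=\frac{\Phi(P,Q')}{\Phi(P',Q')}.
\]
This identity is symmetric in the roles of the two blocks. It shows that the
factor by which $\Phi$ changes when one variable is altered does not depend on
any variable in another block.

Let $c_0>0$ be the value of $\Phi$ when all variables are the identity. Let
$\Psi_i$ be the form obtained from $\Phi$ by setting all variables outside the
$i$-th block equal to the identity. Replacing the variables by the identity one
at a time, we obtain
\[
 \Phi=c_0\prod_{i\in I'}(\Psi_i/c_0).
\]
Both sides are multilinear, so this holds for all complex matrices. We take for
$\Phi_i$ suitable multiples of the $\Psi_i$.
\end{proof}

\section{Dimension bounds}\label{sect bounds}

\subsection{From cohomology classes to linear subspaces}

The following lemma is due to Voisin \cite[Lemma~3.4]{Voi18}. We include a
proof, which follows her strategy. We regard $\CC^n$ as a ring under
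coordinatewise multiplication, with unit $\one$, and write
$\Sigma\colon\CC^n\to\CC$ for the sum of the coordinates.

\begin{lemma}\label{lem voisin}
Let $V_1,\dots,V_r\subset\CC^n$ be subspaces. Assume that
$\Sigma(\prod_{i\in J}v_i)=0$ for every non-empty $J\subset\{1,\dots,r\}$ and all
$v_i\in V_i$. Then $\sum_i\dim V_i\leq n-1$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. For $r\geq 2$ let $W$ be the span of $V_1$, $V_2$ and
all products $v_1v_2$. The spaces $W,V_3,\dots,V_r$ again satisfy the
hypothesis. By induction it is enough to show that
$\dim W\geq\dim V_1+\dim V_2$. This follows if the fibre over $\one$ of the
multiplication map
\[
 (\one+V_1)\times(\one+V_2)\longrightarrow\one+W
\]
is finite, since this fibre contains $(\one,\one)$.

Suppose that the fibre contains a curve, with smooth projective model $T$. The
curve is parametrised by $(a(t),a(t)^{-1})$, where $a_1,\dots,a_n$ are non-zero
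rational functions on $T$, not all constant. By the hypothesis,
\[
 \sum_{j=1}^n\frac{a_j(t)}{a_j(t')}=n
\]
for general $t,t'\in T$. Let $z$ be a local coordinate at a pole of one of the
$a_j$. Put $t=sz$ and $t'=z$ with $s>0$, and let $z$ tend to $0$. We get
$\sum_js^{\ord a_j}=n$ for all $s>0$. This is false for small $s$.
\end{proof}

\begin{proposition}\label{prop key}
Let $k=\Fbar$, let $Y$ be a smooth projective variety of dimension $d\geq n$ and
let $f\colon Y\to A^n$ be a morphism. Let $I\subset\{1,\dots,g\}$ and assume that
\begin{equation}\label{eq relations}
 \sum_{j=1}^nf_j^*x_J=0\qquad\text{for all }J\subset I
 \text{ with }1\leq|J|\leq n.
\end{equation}
Then $\int_Y(f^*h_I)^nM=0$ for every product $M$ of $d-n$ nef classes on $Y$.
\end{proposition}

\begin{proof}
Every nef class is bounded above by a multiple of a very ample class $H$. So we
may take $M=H^{d-n}$. The relations \eqref{eq relations} persist on a smooth
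complete intersection in $Y$. Hence we may assume that $d=n$.

Suppose that $\int_Yf^*h_I^n>0$, and apply Proposition~\ref{prop product} with
$e=n$. Note that $|I'|\leq n$. For $u,w\in\CC^n$ we have
\[
 h_i(uw^t)=x_i(u)\,y_i(w),\qquad\text{where }
 x_i(u)=\sum_ju_j\pr_j^*x_i,\quad y_i(w)=\sum_jw_j\pr_j^*y_i.
\]
Matrices of rank one span $M_n(\CC)$. So for each $i\in I'$ there are vectors
$u_{i,a},w_{i,a}$, for $1\leq a\leq d_i$, such that
\[
 c_i=\Phi_i(u_{i,1}w_{i,1}^t,\dots,u_{i,d_i}w_{i,d_i}^t)\neq0.
\]
Define a multilinear form on $(\CC^n)^{d_i}$ by
\[
 \phi_i(u_1,\dots,u_{d_i})
 =c_i^{-1}\Phi_i(u_1w_{i,1}^t,\dots,u_{d_i}w_{i,d_i}^t).
\]
It is alternating by \eqref{eq product}, because $x_i(u)^2=0$. Let
$\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\CC^n$. Let
$v_{i,a}\in\CC^n$ be the vector with $j$-th coordinate
\[
 \phi_i(u_{i,1},\dots,u_{i,a-1},\varepsilon_j,u_{i,a+1},\dots,u_{i,d_i}).
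\]
Then $\Sigma(v_{i,a}u_{i,b})$ equals $1$ if $a=b$ and $0$ otherwise. Hence
$v_{i,1},\dots,v_{i,d_i}$ span a subspace $V_i$ of dimension $d_i$.

Let $J\subset I'$ be non-empty and choose an index $a_i$ for every $i\in J$. We
evaluate \eqref{eq product} at the matrices $u_{i,a}w_{i,a}^t$, except that for
$i\in J$ we replace $u_{i,a_i}$ by $\varepsilon_j$. The class on the left is then
$\pr_j^*x_J\cdot\eta$. Here $\eta$ is the product of the remaining factors,
together with the sign from reordering, and does not depend on $j$. Summing over
$j$ gives
\[
 \Big(\prod_{i\in I'}c_i\Big)\cdot\Sigma\Big(\prod_{i\in J}v_{i,a_i}\Big)
 =\int_Y\Big(\sum_jf_j^*x_J\Big)f^*\eta=0.
\]
By multilinearity the $V_i$ satisfy the hypothesis of Lemma~\ref{lem voisin}.
But the sum of their dimensions is $n$, a contradiction.
\end{proof}

\subsection{Orbits of arbitrary degree}

Let $Z\subset A^n$ be orbital of dimension $d\geq1$. We choose $f\colon Y\to A^n$
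and the $D_a$ as in Lemma~\ref{lem coniveau} and specialise them by
Lemma~\ref{lem specialisation}. In the next two proofs we may thus assume that
$k=\Fbar$, that $f$ satisfies \eqref{eq coniveau}, and that $\dim Y=\dim f(Y)=d$.
Surjectivity of a component $f_j$ is also preserved. Since $h$ is ample,
\begin{equation}\label{eq big}
 \int_Yf^*h^d>0.
\end{equation}
The eigenvalue of $\pi^*$ on $x_J$ is $\prod_{i\in J}\alpha_i$, which has
valuation $\sum_{i\in J}\lambda_i$.

\begin{proof}[Proof of Theorem~\ref{thm main}]
(1) The hypothesis says that $\sum_{i\in J}\lambda_i<1$ for every
$J\subset\{1,\dots,g\}$ with $|J|\leq n$. By Lemma~\ref{lem vanishing}, the
relations \eqref{eq relations} hold for $I=\{1,\dots,g\}$. If $d\geq n$, then
Proposition~\ref{prop key} with $M=f^*h^{d-n}$ contradicts \eqref{eq big}. If the
$p$-rank is at least $g-1$, then $\lambda_1+\dots+\lambda_g\leq\frac12$, so the
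hypothesis holds for every $n$.

(2) Suppose that $f_1$, say, is surjective. Then $d\geq g\geq n$. By
Lemma~\ref{lem vanishing}, the relations \eqref{eq relations} hold for
$I=\{1,\dots,n\}$. Put $\theta_I=\theta_1+\dots+\theta_n$. Then
$f^*h_I\geq f_1^*\theta_I$. Since $\theta_i^2=0$, we have
$\theta_I^n\theta^{g-n}=\binom gn^{-1}\theta^g$. For $H$ ample on $Y$ we obtain
\[
 \int_Y(f^*h_I)^n(f_1^*\theta)^{g-n}H^{d-g}
 \geq\binom gn^{-1}\int_Y(f_1^*\theta)^gH^{d-g}>0.
\]
This contradicts Proposition~\ref{prop key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm powers}(1)]
By Lemma~\ref{lem specialisation}(3) we still have $A=B^m$ after specialisation.
Let $\beta$ be an eigenvalue of $\pi^*$ on $H^1(B)$. The characteristic
polynomial of $\pi$ on a simple abelian variety is a power of an irreducible
polynomial. So by hypothesis some Galois conjugate of $\beta$ has valuation less
than $1/n$. Hence $\beta^s/q$ is not an algebraic integer for $s\leq n$.

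Choose a CM algebra and homomorphisms $\tau_i$ for $B$, and use the same choice
on each of the $m$ factors of $A$. This partitions $\{1,\dots,g\}$ into sets
$I_1,\dots,I_r$, with $r=\dim B$, on each of which $\alpha_i$ is constant. By
Lemma~\ref{lem vanishing}, each $I_t$ satisfies \eqref{eq relations}. If
$d>(n-1)r$, then every monomial in the expansion of
$h^d=(h_{I_1}+\dots+h_{I_r})^d$ is divisible by some $h_{I_t}^n$. By
Proposition~\ref{prop key} all these monomials have degree zero on $Y$,
contradicting \eqref{eq big}.
\end{proof}

We return to an arbitrary field $k$.

\begin{proof}[Proof of Corollary~\ref{cor irrationality}]
Let $K$ be an algebraic closure of $k(\PP^g)$. The closure of the graph of the
rational map is a correspondence defined over $k$. It induces a map
$\CH_0(\PP^g_K)\to\CH_0(A_K)$. The tautological $K$-point is sent to
$p^e([z_1]+\dots+[z_n])$, where $p^e$ is the inseparable degree and each $z_j$
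lies over the generic point of $A$. The tautological point is rationally
equivalent to a $k$-point. Hence the closure in $A^n$ of the image of
$(z_1,\dots,z_n)$ is orbital. It surjects onto $A$, so
Theorem~\ref{thm main}(2) applies.
\end{proof}

\subsection{Orbits of degree two}

In degree two, one slope different from $\frac12$ suffices.

\begin{proposition}\label{prop supersingular}
Let $Y$ be a smooth projective variety and let $\psi\colon Y\to A$ be a
morphism. Assume that $\dim\psi(Y)\geq2$, that $\psi^*$ is injective on
$H^1(A)$, and that $\psi^*H^2(A)$ lies in the span of the divisor classes. Then
$A$ is supersingular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem specialisation} we may assume that $k=\Fbar$. Let $d=\dim Y$,
and let $H$ and $L$ be ample line bundles on $Y$ and $A$. The rational quadratic
form $u\mapsto\int_Y\psi^*u^*L\cdot H^{d-1}$ on $E$ is positive at every
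$u\neq0$. Indeed, for a non-zero endomorphism $u$ the map $u\psi$ is non-zero on
$H^1$, hence not constant. The form is thus semidefinite and non-degenerate, so it
is positive definite on $E_\RR$. We have $\theta\geq cL$ for some $c>0$, and
$\theta_1=u^*\theta$ for $u=(1,0,\dots,0)\in E_\RR$. Therefore
\begin{equation}\label{eq degree}
 \int_Y\psi^*\theta_1\cdot H^{d-1}>0.
\end{equation}

Suppose that $\lambda_1<\frac12$. Then $v(\alpha_1\alpha_i)<1$ for all $i$,
whereas $\pi^*$ acts on divisor classes by $q$. Hence $\psi^*(x_1x_i)=0$, and so
$\psi^*(\theta_1\theta_i)=0$ for all $i$. Consider the form $\int_YabH^{d-2}$. The
class $\psi^*\theta$ has positive square, as $\dim\psi(Y)\geq2$. Its orthogonal
complement is negative semidefinite by Lemma~\ref{lem index}. The class
$\psi^*\theta_1$ is an isotropic vector in this complement, so it lies in the
radical of the form. In particular it is orthogonal to $H$, which contradicts
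\eqref{eq degree}.
\end{proof}

\begin{remark}
Let $Y$ be a smooth projective variety whose Picard number equals its second
Betti number. By the proposition, its Albanese variety is supersingular unless
the image of the Albanese map is a curve.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm rigidity}]
Let $Z\subset A^2$ be orbital of dimension $d\geq2$, and choose $f\colon Y\to A^2$
as in Lemma~\ref{lem coniveau}. By \eqref{eq coniveau} for $s=1$, the morphism
$f_1+f_2$ is zero on $H^1$, hence constant. Thus $\dim f_1(Y)=d$, and
$f_2^*=f_1^*$ on $H^2(A)$. Now \eqref{eq coniveau} for $s=2$ shows that
$f_1^*H^2(A)$ lies in the span of the divisor classes. Let $A'\subset A$ be the
abelian subvariety generated by the differences of points of $f_1(Y)$. A
translate of $f_1$ is a morphism $\psi\colon Y\to A'$, and $\psi^*$ is injective
on $H^1(A')$. The restriction $H^2(A)\to H^2(A')$ is surjective, and translations
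act trivially on cohomology. So Proposition~\ref{prop supersingular} gives
$A'\subset\Ass$. Hence $Z$ lies in a translate of $\Ass^2$.

Next let $\varphi\colon C\to A_K$ be a non-rigid hyperelliptic curve. Let
$W\subset A$ be the closure of the image of $C$. Then $\varphi(C)\subsetneq W_K$,
so $\dim W\geq2$. As $\PP^1_K$ is simply connected, $\iota$ has a fixed point
$c_0$. The point $\varphi(c_0)$ is killed by $2$, so it is defined over $k$. For a
geometric generic point $c$ of $C$, the divisors $c+\iota c$ and $2c_0$ are
linearly equivalent. Hence
\[
 [\varphi(c)]+[-\varphi(c)]=2[\varphi(c_0)].
\]
This shows that $\{(w,-w)\mid w\in W\}$ is orbital. So $W$ lies in a translate of
$\Ass$. We have proved the first assertion and the implications
(a)$\Rightarrow$(b)$\Rightarrow$(c).

Finally assume that $\dim\Ass\geq2$. Over an algebraically closed field, every
supersingular abelian variety is isogenous to a power of a fixed supersingular
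elliptic curve \cite[Thm.~4.2]{Oor74}. So $A$ contains a supersingular abelian
surface $S$. The supersingular locus in the moduli space of principally polarised
abelian surfaces has dimension one \cite{LO98}. Take a geometric generic point of
one of its components over $k$, with values in a field $K$. It is not a product
of polarised elliptic curves, since supersingular elliptic curves are defined over
$k$. Hence it is the Jacobian of a smooth curve $C$ of genus two which is not
defined over $k$. Embed $C$ in its Jacobian by means of a fixed point of the
hyperelliptic involution, and compose with an isogeny onto $S_K$. This gives a
hyperelliptic curve $\varphi\colon C\to A_K$.

Suppose that $\varphi(C)=W_K$ for a curve $W$ over $k$. The normalisation
$\widetilde W$ has genus at least two, because $W$ generates $S$. The morphism
$C\to\widetilde W_K$ is a relative Frobenius $C\to C^{(p^e)}$ followed by a
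separable morphism. The latter is an isomorphism by the Riemann--Hurwitz formula.
So $C^{(p^e)}$ is defined over $k$. As $k$ and $K$ are perfect, so is $C$, a
contradiction. Thus (c) implies (a).
\end{proof}

\section{Construction of large orbits}\label{sect large}

In this section $K$ is any algebraically closed field containing $\Fbar$.
Identities in Chow groups may be checked with complex coefficients, and we
indicate these by a subscript $\CC$.

\subsection{Artin--Schreier curves}

Let $n\geq2$ be prime to $p$, and let $C$ be the smooth projective curve over
$\Fbar$ given by
\[
 y^p-y=x^n.
\]
It has one point $\infty$ at infinity. The maps
$(x,y)\mapsto(\xi x,\xi^ny+b)$, with $\xi^n\in\FF_p^\times$ and $b\in\FF_p$, form
a group $G$ of automorphisms fixing $\infty$. It contains the normal subgroup
$\FF_p$ of translations and the central subgroup $\mu_n$. Conjugation by $G$
permutes the non-trivial characters of $\FF_p$ transitively. Let $\sigma$ be a
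generator of $\mu_n$, and let $X$ be the Jacobian of $C$.

The degree zero part of $\CH_0(C_K)_\CC$ is the direct sum of its eigenspaces
$V_{\psi,\chi}$ for the characters $(\psi,\chi)$ of $\FF_p\times\mu_n$. Only
non-trivial $\psi$ occur, since $C/\FF_p\cong\PP^1$.

\begin{lemma}\label{lem exterior}
Let $s\geq1$ and let $v_i\in V_{\psi_i,\chi_i}$ for $1\leq i\leq s$. If
$\chi_1\cdots\chi_s=1$, then $v_1\times\dots\times v_s=0$ in $\CH_0(C_K^s)_\CC$.
\end{lemma}

\begin{proof}
After applying an element of $G$ to each factor, we may assume that all $\psi_i$
are equal. This does not change the $\chi_i$. The cycle then has degree zero and
is invariant under
\[
 \Gamma=\Big\{(b_i)\in\FF_p^s\ \Big|\ \sum b_i=0\Big\}\times\mu_n,
\]
where $\mu_n$ acts diagonally. By \cite[Example~1.7.6]{Ful98}, push-forward
identifies the $\Gamma$-invariant classes with $\CH_0(C_K^s/\Gamma)_\CC$. On a
projective rational variety every zero-cycle of degree zero is rationally trivial,
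since it can be moved into an open subset isomorphic to an open subset of affine
space. So it suffices to show that $C_K^s/\Gamma$ is rational.

Let $(x_{(i)},y_{(i)})$ be the coordinates on the $i$-th factor. The functions
$w=\sum_iy_{(i)}$ and $t_i=x_{(i)}/x_{(1)}$, for $2\leq i\leq s$, are invariant.
They satisfy
\[
 x_{(1)}^n\,(1+t_2^n+\dots+t_s^n)=w^p-w.
\]
We obtain $K(C^s)$ from $K(w,t_2,\dots,t_s)$ by adjoining first $x_{(1)}$ and then
$y_{(2)},\dots,y_{(s)}$. So this extension has degree at most
$np^{s-1}=|\Gamma|$. Hence $K(w,t_2,\dots,t_s)$ is the field of invariants. It has
transcendence degree $s$, so it is purely transcendental.
\end{proof}

\begin{proposition}\label{prop AS}
For all $m\geq1$ and $a\in X(K)^m$ we have
$\sum_{j=0}^{n-1}[\sigma^ja]=n[0]$ in $\CH_0(X_K^m)$.
\end{proposition}

\begin{proof}
The Abel--Jacobi map with base point $\infty$ gives a surjective
$\sigma$-equivariant morphism $C^N\to X^m$ for $N=m\dim X$. It sends
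$(\infty,\dots,\infty)$ to $0$. So it suffices to prove the corresponding
identity for a point $c=(c_1,\dots,c_N)\in C(K)^N$. Write each $[c_i]$ as the sum
of $[\infty]$ and of elements of the spaces $V_{\psi,\chi}$, and expand
$[c]=[c_1]\times\dots\times[c_N]$. Consider a term other than
$[(\infty,\dots,\infty)]$. If the product of its characters $\chi$ is
non-trivial, it is killed by $\sum_j\sigma^j$. Otherwise it vanishes by
Lemma~\ref{lem exterior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm examples}]
Let $F_n$ be the $n$-th cyclotomic polynomial and put $B_n=X/F_n(\sigma)X$. The
identity of Proposition~\ref{prop AS} pushes forward to $B_n^m$. Hence
$\{(a,\sigma a,\dots,\sigma^{n-1}a)\mid a\in A\}$ is orbital, which proves (1).

We use the classical description of $H^1(C)$, see for example \cite{Kat81}. It is
the sum of one eigenline for each pair $(\psi,\chi)$ of non-trivial characters.
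Over a finite field containing $\mu_n$, Frobenius acts on these lines by the
negatives of the corresponding Gauss sums. The subspace $H^1(B_n)$ is the sum of
the lines for which $\chi$ has order $n$. In particular $B_n\neq0$. The Gauss sums
on $H^1(B_n)$ are all Galois conjugate, so all simple factors of $B_n$ have the
same set of slopes. If $n\mid p-1$, we can take the finite field to be $\FF_p$. By
Stickelberger's theorem, for each $\psi$ the valuations of these Gauss sums are
the numbers $a/n$ with $0<a<n$ and $\gcd(a,n)=1$. This proves (2).
\end{proof}

\begin{remark}
For $n=p^3-1$, Stickelberger's theorem over $\FF_{p^3}$ shows that every simple
factor of $B_n$ has the slope $\frac{1}{3(p-1)}$. So in every characteristic the
bound $\delta_n(A)\leq n-1$ fails for some $A$ with $\Ass=0$.
\end{remark}

\subsection{Abelian varieties of $p$-rank zero}

In this subsection we assume the Tate conjecture in the following form: for every
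abelian variety over a finite field, the Frobenius invariants in
$H^{2i}_{\text{\'et}}(-,\QQ_\ell(i))$ are spanned by classes of algebraic cycles.
Theorem~\ref{thm powers}(2) follows by applying the next proposition to a simple
abelian subvariety of $p$-rank zero.

\begin{proposition}
Let $B$ be a simple abelian variety over $\Fbar$ of $p$-rank zero. There are an
integer $n\geq 1$ and isogenies $u_1,\dots,u_n\in\End(B)$ such that
$\sum_j[u_ja]=n[0]$ in $\CH_0(B_K^m)$ for all $m$ and all $a\in B(K)^m$.
\end{proposition}

\begin{proof}
Let $E\subset\End(B)\otimes\QQ$ be a CM field of degree $2\dim B$. We may assume
that $\pi\in E$. Put $X=B^m$. Cycles of degree zero are nilpotent for the
Pontryagin product on $\CH_0(X_K)$ by \cite{Blo76}. So $a\mapsto\log[a]$ is a
homomorphism, and it extends to a linear map
$l\colon X(K)\otimes\CC\to\CH_0(X_K)_\CC$. Decompose $a=\sum_\tau a_\tau$
according to the embeddings $\tau\colon E\to\CC$. For $u\in E\cap\End(B)$ we
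expand $[ua]=\exp l(ua)$ and obtain
\begin{equation}\label{eq expansion}
 [ua]=[0]+\sum_{\chi}\chi(u)\,c_\chi,\qquad
 c_\chi=\prod_\tau\frac{l(a_\tau)^{e_\tau}}{e_\tau!}.
\end{equation}
Here $\chi=\prod_\tau\tau^{e_\tau}$ runs through the monomials of degree
$s=\sum e_\tau\geq 1$, and the product is the Pontryagin product.

We claim that $c_\chi=0$ if $\beta=\chi(\pi)/q$ is an algebraic integer. We use
covariant Chow motives with complex coefficients. Let $\LL$ be the Lefschetz
motive, and let $h_1(X)$ be the summand of Deninger and Murre \cite{DM91} on which
multiplication by an integer $t$ acts as $t$. The algebra $\End(X)\otimes\CC$ acts
on it \cite[Prop.~2.2.1]{Kin98}. Thus $h_1(X)=\bigoplus_\tau M_\tau$, and
$l(a_\tau)\in\CH_0(M_{\tau,K})$. Hence $c_\chi$ is the push-forward, along the
addition map, of an element of $\CH_0(M_K)$, where
$M=\bigotimes_\tau M_\tau^{\otimes e_\tau}$. Frobenius acts on the realisation of
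$M$ as the scalar $q\beta$.

All conjugates of $\beta$ have absolute value $q^{(s-2)/2}$, so $s\geq2$. If
$s=2$, then $\beta$ is a root of unity, and we let $N$ be the unit motive. If
$s>2$, an $(s-2)$-th root of $\beta$ is a Weil $q$-number. By Honda's theorem
\cite{Tat71} it is a Frobenius eigenvalue of an abelian variety $B'$, and we let
$N$ be the $(s-2)$-th tensor power of the corresponding summand of $h_1(B')$. In
both cases, a power of Frobenius acts by the same scalar on the realisations of
$M$ and $N\otimes\LL$. By the Tate conjecture, all linear maps between these
realisations come from morphisms of motives. So for some $r$ there are morphisms
\[
 M\longrightarrow(N\otimes\LL)^{\oplus r}\longrightarrow M
\]
whose composite is the identity on realisations. Homologically trivial
endomorphisms of motives of abelian varieties are nilpotent
\cite[Prop.~7.5 and Example~9.1]{Kim05}, so the composite is an automorphism.
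The group $\CH_0((N\otimes\LL)_K)$ is a summand of $\CH_{-1}$ of a variety, hence
zero. This proves the claim.

Let $\mathcal S$ be the set of monomials $\chi$ of positive degree for which
$\chi(\pi)/q$ is not integral. It does not depend on $m$. It is finite, because
$B$ has $p$-rank zero and so each $\tau(\pi)$ has positive valuation at every
place above $p$. No $\chi\in\mathcal S$ involves both $\tau$ and $\bar\tau$, since
$\tau(\pi)\bar\tau(\pi)=q$. Hence $\chi$ is non-trivial on the torus
$\{u\in E_\RR\mid u\bar u=1\}$. The elements $w/\bar w$ with $w\in E^\times$ are
dense in this torus, so one of them, say $u$, has $\chi(u)\neq1$.

All conjugates of $\chi(u)$ have absolute value $1$ and differ from $1$. So its
minimal polynomial $F(t)$ is positive on $[0,\infty)$. By P\'olya's theorem
\cite{Pol28}, $(1+t)^bF(t)$ has non-negative coefficients for large $b$. Clearing
denominators, we obtain a non-empty finite multiset $U_\chi$ of powers of $u$ with
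$\sum_{u'\in U_\chi}\chi(u')=0$. Let $u_1,\dots,u_n$ be the list of all products
with one factor from each $U_\chi$, multiplied by a common positive integer so
that they lie in $\End(B)$. Then $\sum_j\chi(u_j)=0$ for every
$\chi\in\mathcal S$. The proposition now follows from \eqref{eq expansion} and
the claim.
\end{proof}

\end{document}
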